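\documentclass[12pt, onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools, enumerate, cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\PREF{\mathcal{P}}
\def\kernel{\mathcal{R}}
\def\rt{\mathrm{rt}}
\newcommand{\cyl}[1]{\langle #1 \rangle}

\begin{document}

\title{The Code Tables Needed for Optimality\\ in the Class of $k$-bit Delay Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashimoto and Iwata proved that AIFV codes, which have two code tables, are optimal among $2$-bit delay decodable codes.
We extend this theorem to every delay $k$: an optimal code can always be built from an explicit class of code tables, those with stable modes.
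For $k = 3$, this class has eight members up to symmetry, and we construct an i.i.d.\ source that needs all eight.
For general $k$, we prove that the worst-case number of code tables needed for optimality is $2^{\Theta(2^k)}$, with or without the identification of symmetric tables.
We also prove that codes whose modes are intervals attain the optimum for every source if and only if $k \leq 2$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A source code with several code tables and a small decoding delay can be shorter on average than a Huffman code \cite{Huffman1952}.
The AIFV codes of Yamamoto, Tsuchihashi, and Honda \cite{Yamamoto2015} use two tables and a delay of two bits, and the AIFV-$m$ codes of \cite{Hu2017} use $m$ tables and a delay of $m$ bits.
General models of codes with a delay of $k$ bits were given by Hashimoto and Iwata \cite{JSAIT2022} and by Sugiura, Kamamoto, and Moriya \cite{Sugiura2022}.

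For $k = 1$, Huffman codes remain optimal \cite{JSAIT2022}.
For $k = 2$, AIFV codes are optimal \cite{Hashimoto2023}; this is the theorem that we extend.
For $k \geq 3$, the codes constructed in \cite{Sugiura2023} can be shorter than AIFV-$k$ codes.
That construction works with interval modes, where the \emph{mode} of a table describes the bit strings with which its output may begin.

The structural results for general $k$ that we know of are upper bounds.
At most $2^{(2^k)}$ tables suffice \cite{IEICE2023}.
Moreover, it suffices to store one table for each orbit of subsets of $\{0,1\}^k$ under the automorphisms of the binary tree \cite{Reduction2024}.
The number $a_k$ of these orbits is doubly exponential in $k$.
We have $a_3 = 21$, and the rotation of \cite{JSAIT2022} reduces this number to $15$.
Order-preserving codes are treated separately in \cite{Alphabetic}.
These results leave open whether a small class of tables, like the two tables of AIFV codes, is optimal for every $k$.

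We answer this question as follows.
\begin{itemize}
\item For every $k$, the tables with \emph{stable} modes suffice for optimality (Theorem \ref{thm:stable}). The cases $k=1$ and $k=2$ are the theorems of \cite{JSAIT2022} and \cite{Hashimoto2023}.
\item For $k = 3$, exactly eight tables up to symmetry are needed in the worst case (Theorem \ref{thm:three}).
\item For $k \geq 4$, some source needs at least $a_{k-2}/2 \geq 3^{2^{k-4}}$ tables up to symmetry (Theorem \ref{thm:growth}). Thus, the bounds of \cite{IEICE2023, Reduction2024} are tight up to a constant factor in the exponent.
\item Interval modes suffice if and only if $k \leq 2$ (Theorem \ref{thm:interval}).
\item The reduction behind Theorem \ref{thm:stable} applies to encoders with arbitrary memory, and in that generality no stable mode can be dropped, for any $k$ (Theorem \ref{thm:universal}).
\end{itemize}

The description of decodability by disjoint sets follows \cite{Sugiura2022}, and the symmetry is that of \cite{Reduction2024}.
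Our rearrangement argument generalizes the dot operation of \cite{Hashimoto2023}.
The optimality equation that we use is standard for Markov decision processes \cite{Puterman} and underlies iterative code constructions such as \cite{Sugiura2023}.

The rest of the paper has three parts.
\begin{itemize}
\item Section \ref{sec:preliminary} recalls code-tuples and translates them into packings of sets.
\item Section \ref{sec:main} states and proves the five theorems.
\item Section \ref{sec:conclusion} summarizes them and says what remains open.
\end{itemize}
The proofs of the technical lemmas and a list of notations are in the appendix.

\section{Preliminaries}
\label{sec:preliminary}

We fix an integer $k \geq 1$.
Let $\mathcal{C} \coloneqq \{0,1\}$, let $\lambda$ be the empty sequence, and write $u \preceq v$ (resp.\ $u \prec v$) if $u$ is a prefix (resp.\ proper prefix) of $v$.
Logarithms are to base $2$.
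A \emph{source} is i.i.d.\ with a positive distribution $\mu$ on a finite alphabet $\mathcal{S}$, where $|\mathcal{S}| \geq 2$.

\subsection{Code-tuples}

The definitions in this subsection are from \cite{JSAIT2022, IEICE2023}.
A \emph{code-tuple} $F$ consists of a finite index set $[F]$ and, for each $i \in [F]$, a code table $f_i : \mathcal{S} \to \mathcal{C}^{\ast}$ and a mapping $\tau_i : \mathcal{S} \to [F]$.
In state $i$, the encoder outputs $f_i(s)$ for the symbol $s$ and moves to state $\tau_i(s)$.
Let $f^{\ast}_i(x)$ and $\tau^{\ast}_i(x)$ be the output and the final state for $x \in \mathcal{S}^{\ast}$, starting from $i$.
Put
\begin{align*}
\PREF^k_{F,i} &\coloneqq \{c \in \mathcal{C}^k : c \preceq f^{\ast}_i(x) \text{ for some } x\},\\
\bar{\PREF}^k_{F,i}(b) &\coloneqq \{c \in \mathcal{C}^k : bc \preceq f^{\ast}_i(x) \text{ and } b \prec f_i(x_1) \text{ for some } x = x_1 \ldots x_n,\ n \geq 1\}.
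\end{align*}

\begin{definition}
A code-tuple $F$ is \emph{$k$-bit delay decodable} if the following hold for all $i \in [F]$ and $s, s' \in \mathcal{S}$.
\begin{enumerate}[(i)]
\item $\PREF^k_{F,\tau_i(s)} \cap \bar{\PREF}^k_{F,i}(f_i(s)) = \emptyset$.
\item If $s \neq s'$ and $f_i(s) = f_i(s')$, then $\PREF^k_{F,\tau_i(s)} \cap \PREF^k_{F,\tau_i(s')} = \emptyset$.
\end{enumerate}
It is \emph{extendable} if $\PREF^1_{F,i} \neq \emptyset$ for all $i$, and \emph{regular} if its Markov chain of states has a unique stationary distribution $(\pi_i)$.
Let $\mathscr{G}_k$ be the class of code-tuples with all three properties.
\end{definition}

The average codeword length of $F \in \mathscr{G}_k$ is $L(F) \coloneqq \sum_i \pi_i \sum_s \mu(s)|f_i(s)|$, and $F$ is \emph{optimal} if it minimizes $L$ in $\mathscr{G}_k$.
We put $\kernel_F \coloneqq \{i : \pi_i > 0\}$ and call $F$ \emph{irreducible} if $\kernel_F = [F]$.

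\subsection{Tiles, Modes, and Frames}

Let $\Omega$ be the set of infinite binary sequences, with the uniform probability measure $m$.
For $w \in \mathcal{C}^{\ast}$ and $X \subseteq \Omega$, put $wX \coloneqq \{w\omega : \omega \in X\}$.
The set $\cyl{w} \coloneqq w\Omega$ is a \emph{cylinder of depth $|w|$}.
Cylinders of depth $1$, $2$, and $k$ are called \emph{halves}, \emph{quarters}, and \emph{cells}, respectively.
We identify a subset of $\mathcal{C}^k$ with the corresponding union of cells.

\begin{definition}
The \emph{root} $\rt(C)$ of a non-empty finite union $C$ of cylinders is the longest $w$ with $C \subseteq \cyl{w}$.
The set $C$ is a \emph{tile} if it is a union of cylinders of depth $|\rt(C)|+k$.
A \emph{mode} is a tile with root $\lambda$.
The \emph{shape} of a tile $C$ is the mode $A$ with $C = \rt(C)A$.
A \emph{packing in $E$} is an indexed family of disjoint tiles contained in $E$.
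\end{definition}

A non-empty union of cylinders of depth $|w|+k$ inside $\cyl{w}$ is always a tile.
If a tile $C$ has a root of length $r$, then $m(C) \leq 2^{-r}$ and $m(C)$ is a multiple of $2^{-r-k}$.
In particular,
\begin{equation}
\label{eq:odd}
\text{a tile whose measure is an odd multiple of } 2^{-d-k} \text{ lies in a cylinder of depth } d.
\end{equation}

An \emph{automorphism} is a bijection of $\mathcal{C}^{\ast}$ that preserves lengths and the prefix relation; it also acts on $\Omega$.
Two sets are \emph{equivalent} if an automorphism maps one onto the other.
The number $a_k$ of equivalence classes of subsets of $\mathcal{C}^k$ satisfies $a_0 = 2$ and $a_{k+1} = a_k(a_k+1)/2$.

\begin{definition}
A \emph{frame} of a code-tuple $F$ is a family $(A_i)_{i \in [F]}$ of non-empty unions of cells such that $(f_i(s)A_{\tau_i(s)})_{s \in \mathcal{S}}$ is a packing in $A_i$ for every $i$.
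\end{definition}

The following Lemma \ref{lem:frame} is proved in Appendix \ref{app:frame}.

\begin{lemma}
\label{lem:frame}
The following statements (i) and (ii) hold.
\begin{enumerate}[(i)]
\item A code-tuple $F$ is extendable and $k$-bit delay decodable if and only if it has a frame. In this case, $(\PREF^k_{F,i})_i$ is a frame.
\item If $F$ is optimal and irreducible, then it has no other frame.
\end{enumerate}
\end{lemma}

\subsection{The Optimality Equation}

Let $\mathscr{M}$ be a family of modes that contains $\Omega$ and is closed under equivalence.
A \emph{potential} is a function $h : \mathscr{M} \to [0,k]$ that is constant on equivalence classes and satisfies $h(\Omega) = 0$.
For a tile $C$ with shape $A \in \mathscr{M}$, put $H(C) \coloneqq |\rt(C)| + h(A)$.
For a distribution $\rho$ and a non-empty finite union $E$ of cylinders, put
\begin{equation}
V_{\rho}(E) \coloneqq \min \sum_s \rho(s) H(C_s),
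\end{equation}
where $(C_s)$ ranges over the packings in $E$ with shapes in $\mathscr{M}$.
The minimum is attained because only finitely many tiles have roots of bounded length.
The function $V_\rho$ is non-increasing in $E$, and $V_{\rho}(wE) = |w| + V_{\rho}(E)$.
The next lemma is proved in Appendix \ref{app:bellman}.

\begin{lemma}
\label{lem:bellman}
For any source $\mu$, there exist a potential $h$ and a number $g$ such that
\begin{equation}
\label{eq:bellman}
g + H(C) = V_{\mu}(C) \quad \text{for every tile } C \text{ with shape in } \mathscr{M}.
\end{equation}
Moreover, the following statements (i) and (ii) hold.
\begin{enumerate}[(i)]
\item Choose a minimizing packing $(C_{A,s})_s$ in each $A \in \mathscr{M}$, and let $f_A(s)$ and $\tau_A(s)$ be the root and the shape of $C_{A,s}$. The restriction to a minimal non-empty set of states closed under $\tau$ is an irreducible $F \in \mathscr{G}_k$ with frame $(A)_{A \in [F]}$ and $L(F) = g$.
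\item Let $\mathscr{M}$ contain all modes, and let $(A_i)$ be a frame of an optimal code-tuple $F$. Then, for every $i \in \kernel_F$, the packing $(f_i(s)A_{\tau_i(s)})_s$ attains $V_{\mu}(A_i)$.
\end{enumerate}
\end{lemma}

\section{The Code Tables of Optimal Codes}
\label{sec:main}

For distinct sequences $u$ and $v$, let $\ell(u,v)$ be the length of their longest common prefix.
An injection $\phi$ is \emph{non-expanding on $X$} if $\ell(\phi(u),\phi(v)) \geq \ell(u,v)$ for all distinct $u, v \in X$.

\begin{definition}
\label{def:stable}
A set $A \subseteq \mathcal{C}^k$ is \emph{unstable} if some permutation $\phi$ of $\mathcal{C}^k$ is non-expanding on both $A$ and $\mathcal{C}^k \setminus A$, and satisfies $\ell(\phi(u),\phi(v)) > \ell(u,v)$ for some $u, v \in A$.
Otherwise, $A$ is \emph{stable}.
\end{definition}

\begin{definition}
Let $T(k)$ be the least integer such that every source has an optimal code-tuple with at most $T(k)$ tables.
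Let $N(k)$ be the least integer such that every source has an optimal code-tuple $F$ whose sets $\PREF^k_{F,i}$ lie in at most $N(k)$ equivalence classes.
\end{definition}

We have $N(k) \leq T(k) \leq 2^{(2^k)}$ by \cite[Theorem 1]{IEICE2023}, and $N(k) \leq a_k$.
Our main results are as follows.

\begin{theorem}
\label{thm:stable}
For every $k \geq 1$ and every source, there is an optimal irreducible code-tuple $F$ whose sets $\PREF^k_{F,i}$ are distinct stable modes.
Tables with equivalent modes can be taken to be images of one another under automorphisms.
\end{theorem}

\begin{theorem}
\label{thm:three}
$N(3) = 8$. More precisely, for $k = 3$ there are eight classes of stable modes, and there is a source for which every optimal code-tuple uses a shape from each of them.
\end{theorem}

\begin{theorem}
\label{thm:growth}
For $k \geq 4$, we have
\begin{equation*}
3^{2^{k-4}} \leq a_{k-2}/2 \leq N(k) < 2 \cdot 7^{2^{k-3}}.
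\end{equation*}
In particular, both $N(k)$ and $T(k)$ are $2^{\Theta(2^k)}$.
\end{theorem}

An \emph{interval} is a set of lexicographically consecutive cylinders of the same depth, again identified with its union.

\begin{theorem}
\label{thm:interval}
Every source has an optimal code-tuple with a frame of intervals if and only if $k \leq 2$.
Every source has an optimal code-tuple with a frame of sets equivalent to intervals if and only if $k \leq 3$.
\end{theorem}

A finite family of tiles is \emph{laminar} if any two members are nested or disjoint.
A \emph{copy} of it assigns to each member $C$ a tile $\tilde{C}$ of the same measure, preserving inclusion and disjointness.
For example, $\Omega$ and the sets $f^{\ast}_i(x)A_{\tau^{\ast}_i(x)}$ with $1 \leq |x| \leq n$ form a laminar family.
Any laminar family indexed in this way by source sequences describes an encoder with delay $k$ and arbitrary memory, which outputs the root of the current tile.
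A copy describes another such encoder, whose output length differs by at most $k$ on every input.

\begin{definition}
A family $\mathscr{M}$ of modes, closed under equivalence, is \emph{universal} if every laminar family has a copy with all shapes in $\mathscr{M}$.
\end{definition}

\begin{theorem}
\label{thm:universal}
For every $k \geq 1$, a family $\mathscr{M}$ closed under equivalence is universal if and only if it contains all stable modes.
\end{theorem}

\subsection{The Class of Stable Modes}
\label{subsec:stable}

\begin{lemma}
\label{lem:uncross}
The family of stable modes is universal.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:uncross}]
For $X \subseteq \Omega$, put $\Phi(X) \coloneqq \int_X \int_X 2^{-\ell(\omega,\omega')}\, dm(\omega)\, dm(\omega')$.
The integral $\kappa_0 \coloneqq \int_{\Omega} 2^{-\ell(\omega,\omega')}\, dm(\omega')$ does not depend on $\omega$, so
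\begin{equation}
\label{eq:complement}
\Phi(X) - \Phi(\Omega \setminus X) = \kappa_0 (2m(X)-1).
\end{equation}
A laminar family has finitely many copies.
Take one that minimizes the sum of $\Phi$ over its members.
Suppose that a member $C$, with root $w$, has an unstable shape, witnessed by $\phi$.
Define $\psi(wu\omega) \coloneqq w\phi(u)\omega$ for $u \in \mathcal{C}^k$, and let $\psi$ be the identity outside $\cyl{w}$.
Then $\psi$ is a measure-preserving bijection that is non-expanding on $C$ and on $\Omega \setminus C$.
It therefore maps every cylinder contained in $C$ or in $\Omega \setminus C$ onto a cylinder of the same depth.

Let $X$ be a member with a root of length $r$.
\begin{itemize}
\item The case $X \subseteq C$ or $X \cap C = \emptyset$:
The set $\psi(X)$ is a union of cylinders of depth $r+k$ inside a cylinder of depth $r$, so it is a tile.
We have $\Phi(\psi(X)) \leq \Phi(X)$, with strict inequality for $X = C$.
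\item The case $X \supsetneq C$:
The set $\Omega \setminus X$ is a union of cylinders of depth $r+k$ and is disjoint from $C$.
Hence $\psi(\Omega \setminus X)$, and thus $\psi(X)$, is a union of cylinders of that depth.
Since $\rt(X) \preceq w$, we have $\psi(X) \subseteq \cyl{\rt(X)}$, so $\psi(X)$ is a tile.
Also, $\Phi(\psi(\Omega \setminus X)) \leq \Phi(\Omega \setminus X)$, which gives $\Phi(\psi(X)) \leq \Phi(X)$ by (\ref{eq:complement}).
\end{itemize}
Thus $\psi$ yields a copy with a smaller sum, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:sufficient}
If $\mathscr{M}$ is universal, then the code-tuples in Lemma \ref{lem:bellman} (i) are optimal.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sufficient}]
Note that $\Omega \in \mathscr{M}$, since $\Omega$ is the only tile of measure $1$.
Let $F' \in \mathscr{G}_k$ have tables $f_i$, mappings $\tau_i$, and a frame $(A_i)$.
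Fix $i$ and $n$.
Put $C_{\lambda} \coloneqq \Omega$ and $C_x \coloneqq f^{\ast}_i(x)A_{\tau^{\ast}_i(x)}$ for $1 \leq |x| \leq n$, and take a copy with shapes in $\mathscr{M}$.
For a random source sequence $X$ of length $n$, we have
\begin{equation*}
ng \overset{(\mathrm{A})}{\leq} \mathbb{E}\, H(\tilde{C}_X)
\overset{(\mathrm{B})}{\leq} \mathbb{E}[-\log m(C_X)] + k
\overset{(\mathrm{C})}{\leq} \mathbb{E}\,|f^{\ast}_i(X)| + 2k,
\end{equation*}
where (A) follows by applying (\ref{eq:bellman}) $n$ times, (B) from $h \leq k$ and $m(\tilde{C}_X) = m(C_X)$, and (C) from $m(A_j) \geq 2^{-k}$.
Averaging over $i$ with the stationary distribution gives $ng \leq nL(F') + 2k$ for all $n$.
Hence $g \leq L(F')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Apply Lemmas \ref{lem:uncross} and \ref{lem:sufficient} to the stable modes.
In Lemma \ref{lem:bellman} (i), choose a minimizing packing for one mode in each class and transport it to the other modes by automorphisms.
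By Lemma \ref{lem:frame} (ii), the frame of the resulting code-tuple is $(\PREF^k_{F,i})_i$.
\end{proof}

\begin{example}
\label{ex:small}
For $k = 1$, the only mode is $\Omega$, so a prefix code is optimal.

For $k = 2$, the mode $\{00,10\}$ is unstable, as the transposition of $01$ and $10$ shows.
Hence every stable mode is $\Omega$ or is equivalent to $A^{\ast} \coloneqq \{01,10,11\}$.

For $k = 3$, the same transposition inside one half shows that if a stable set has exactly two cells in a half, then they form a quarter.
We say that a mode with this property has \emph{type} $ab$ if it has $a$ cells in one half and $b \leq a$ cells in the other.
Each type is one equivalence class.
Type $22$ is unstable by an exchange of two quarters.
Type $31$ is unstable by the transposition of $011$ and $100$, applied to $\{000,001,010,100\}$.
Thus, every stable mode has one of the eight types
\begin{equation}
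\label{eq:types}
44,\quad 43,\quad 42,\quad 33,\quad 41,\quad 32,\quad 21,\quad 11.
\end{equation}
\end{example}

\begin{corollary}
\label{cor:aifv}
For $k = 2$, every source has an optimal code-tuple whose sets $\PREF^2_{F,i}$ are distinct members of $\{\Omega, A^{\ast}\}$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:aifv}]
Take a minimizing packing with stable shapes in $A \in \{\Omega, A^{\ast}\}$.
Let one of its tiles have root $w$ and a shape with three cells.
Then $\cyl{w} \subseteq A$, and every other tile that meets $\cyl{w}$ lies in the remaining cylinder of depth $|w|+2$.
An automorphism acting only below $w$ turns this tile into $wA^{\ast}$ without changing the cost.
Doing this in order of increasing $|w|$ leaves only the shapes $\Omega$ and $A^{\ast}$.
Now take a minimal closed subset of $\{\Omega, A^{\ast}\}$ in Lemma \ref{lem:bellman} (i), and apply Lemmas \ref{lem:sufficient} and \ref{lem:frame} (ii).
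\end{proof}

This is the two-table normal form from which \cite[Sections III-D and III-E]{Hashimoto2023} read off the defining conditions of AIFV codes.

\subsection{Sources That Force Given Modes}

For the lower bounds, we embed finitely many one-step packing problems in a single i.i.d.\ source.
A \emph{list} is a sequence $\nu = (\nu_1, \ldots, \nu_t)$ of positive numbers, possibly empty, with \emph{remainder} $\nu_0 \coloneqq 1 - \sum_{s \geq 1} \nu_s \geq 0$.
Let $\delta$ be a function on modes, extended to tiles through their shapes.
For a packing $(C_1, \ldots, C_t)$ in a mode $A$, put $C_0 \coloneqq A \setminus \bigcup_{s \geq 1} C_s$ and define its \emph{$\nu$-cost} as
\begin{equation}
\label{eq:cost}
\sum_{s=0}^{t} \nu_s \log \frac{\nu_s\, m(A)}{m(C_s)} + \sum_{s=1}^{t} \nu_s \delta(C_s).
\end{equation}
The first sum is a Kullback--Leibler divergence, with the usual conventions for zeros, and we call it the \emph{divergence} of the packing.
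Let $J_{\nu}(A)$ be the minimum $\nu$-cost of a packing in $A$.

\begin{lemma}
\label{lem:embed}
Let $\varepsilon > 0$, and let $\nu^0, \ldots, \nu^M$ be lists, $M \geq 1$, of which exactly the last has remainder $0$.
There exist a source, a number $\gamma$, and a function $\delta$ on equivalence classes of modes with $\min \delta = 0$ such that the following statements (i) and (ii) hold.
\begin{enumerate}[(i)]
\item $|\delta(A) + \gamma - J_{\nu^0}(A)| \leq \varepsilon$ for every mode $A$.
\item Let $(A_l)$ be a frame of an optimal code-tuple $F$, and let $1 \leq i \leq M$. Then there is a packing in $\Omega$ with $\nu^i$-cost at most $J_{\nu^i}(\Omega) + \varepsilon$, each tile of which has the shape of some $A_l$ with $l \in \kernel_F$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:embed}.
The source is built in layers, and the remainder of each layer is split among many rare symbols.
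These symbols can fill any region almost equally well, and they leave exactly one cylinder for the next layer.

\begin{lemma}
\label{lem:exact}
Suppose that finitely many packings in $\Omega$ are given, none of which covers $\Omega$.
There is a source with the following property.
For every frame $(A_l)$ of an optimal code-tuple and every given packing, there is a packing with the same list of measures in which each tile has the shape of some $A_l$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Apply Lemma \ref{lem:embed} with $\nu^0$ empty, then the given lists of measures, and finally the list $(1)$.
Since $J_{\nu^0} = 0$, we have $0 \leq \delta \leq 2\varepsilon$.
Each given packing has divergence $0$, so the corresponding packing in Lemma \ref{lem:embed} (ii) has divergence at most $3\varepsilon$.
The measures of tiles accumulate only at $0$.
By Pinsker's inequality, the measures therefore agree exactly when $\varepsilon$ is small enough.
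\end{proof}

\subsection{The Case $k = 3$}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:stable} and Example \ref{ex:small}, it suffices to find a source that forces all the types in (\ref{eq:types}).
They are then all stable by Theorem \ref{thm:stable}.

The \emph{size} of a set is its measure in cells.
Sizes of tiles belong to $\{5,6,7,8\} \cdot 2^{\mathbb{Z}}$.
By (\ref{eq:odd}), a tile of size $2.5$ or $3.5$ lies in a half, and a tile of size $1.75$ lies in a quarter.
We apply Lemma \ref{lem:embed} with $\varepsilon = 10^{-6}$, with $\nu^0 = (0.46, 0.385)$, and with the eight lists of Table \ref{tab:tests} as $\nu^1, \ldots, \nu^8$.
All costs below, including $\delta$ and $\gamma$, are in units of $10^{-3}$ bits.
By Pinsker's inequality \cite{CoverThomas}, if $m(C_s)/m(A)$ differs from $\nu_s$ by $\Delta$ for some $s$, then the divergence is at least $2000\Delta^2/\ln 2$ in these units.

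\begin{table}
\caption{Divergences for $\nu^0 = (0.46, 0.385)$ in units of $10^{-3}$ bits, rounded to two decimals}
\label{tab:div}
\centering
\begin{tabular}{c | lll}
\hline
size of $A$ & \multicolumn{3}{l}{sizes of $(C_1, C_2)$: divergence}\\
\hline
8 & $(3.5, 3)$: 5.33 & $(4, 3)$: 7.39 & $(3.5, 3.5)$: 10.38\\
7 & $(3.5, 2.5)$: 4.62 & $(3, 3)$: 5.66 & $(3, 2.5)$: 16.26\\
6 & $(2.5, 2.5)$: 5.53 & $(3, 2)$: 8.48 & \\
5 & $(2.5, 1.75)$: 4.94 & $(2, 2)$: 14.52 & $(2.5, 2)$: 21.44\\
\hline
\end{tabular}
\end{table}

(Bounds on $\delta$):
After scaling by a power of two, every mode has size $5$, $6$, $7$, or $8$.
Table \ref{tab:div} lists all pairs of sizes for which the three ratios $m(C_s)/m(A)$, $s = 0,1,2$, are within $0.06$ of $0.155$, $0.46$, and $0.385$, respectively.
Every other pair has divergence greater than $10.38$.
Rounding and $\varepsilon$ together contribute an error below $0.01$ in what follows.
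Since $\delta \geq 0$, Lemma \ref{lem:embed} (i) at a mode with $\delta = 0$ gives $\gamma \geq 4.61$.

Write $\delta_{ab}$ for the value of $\delta$ on type $ab$.
Lemma \ref{lem:embed} (i) gives the following inequalities.
Each uses the packing with the indicated sizes, whose two types appear on the right-hand side:
\begin{align*}
\delta_{43} + \gamma &\leq 4.63 + 0.46\,\delta_{43} + 0.385\,\delta_{32} && \text{sizes } (3.5, 2.5),\\
\delta_{32} + \gamma &\leq 4.95 + 0.46\,\delta_{32} + 0.385\,\delta_{43} && \text{sizes } (2.5, 1.75),\\
\delta_{33} + \gamma &\leq 5.54 + 0.46\,\delta_{32} + 0.385\,\delta_{32} && \text{sizes } (2.5, 2.5),\\
\delta_{44} + \gamma,\ \delta_{11} + \gamma &\leq 5.34 + 0.46\,\delta_{43} + 0.385\,\delta_{33} && \text{sizes } (3.5, 3), \text{ scaled by } 1/4 \text{ for } 11,\\
\delta_{42} + \gamma,\ \delta_{21} + \gamma &\leq 8.49 + 0.46\,\delta_{33} + 0.385\,\delta_{44} && \text{sizes } (3, 2), \text{ scaled by } 1/2 \text{ for } 21,\\
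\delta_{41} + \gamma &\leq 14.53 + 0.46\,\delta_{44} + 0.385\,\delta_{44} && \text{sizes } (2, 2).
\end{align*}
In the first five lines, the two tiles are placed in different halves; in the last, they are the two quarters of the full half.
The first two lines give $0.155 \max\{\delta_{43}, \delta_{32}\} \leq 0.34$.
Substituting successively, we obtain
\begin{equation}
\label{eq:delta}
\delta_{43}, \delta_{32} \leq 2.2,\quad \delta_{33} \leq 2.8,\quad \delta_{44}, \delta_{11} \leq 2.9,\quad \delta_{42}, \delta_{21} \leq 6.4,\quad \delta_{41} \leq 12.4,
\end{equation}
and also $\delta_{33} + \gamma \leq 7.40$ and $\delta_{32} + \gamma \leq 6.81$.

Among modes of size $6$, only type $33$ admits the sizes $(2.5,2.5)$, so every other one has $\delta + \gamma \geq 8.47$.
Among modes of size $5$, only type $32$ admits the sizes $(2.5,1.75)$, so every other one has $\delta + \gamma \geq 10.3$.
Consequently,
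\begin{equation}
\label{eq:gap}
\text{on modes of size } 6 \text{ (resp.\ } 5\text{)}, \text{ every other class exceeds } \delta_{33} \text{ (resp.\ } \delta_{32}\text{) by at least } 1.
\end{equation}

\begin{table}
\caption{The lists $\nu^1, \ldots, \nu^8$ and packings of divergence $0$ for them}
\label{tab:tests}
\centering
\begin{tabular}{c | l l c l}
\hline
$i$ & $8\nu^i$ & types of the packing & cost at most & types forced\\
\hline
1 & $(4, 3.5)$ & $44, 43$ & 2.9 & $44, 43$\\
2 & $(6)$ & $33$ & 2.8 & $33$\\
3 & $(5)$ & $32$ & 2.2 & $32$\\
4 & $(6, 1.75)$ & $42, 43$ & 6.4 & $42$\\
5 & $(5, 2.5)$ & $41, 32$ & 8.5 & $41$\\
6 & $(2.5, 2.5, 2)$ & $32, 32, 11$ & 2.9 & $11$\\
7 & $(3, 2.5, 1.75)$ & $21, 32, 43$ & 6.4 & $21$\\
8 & $(6, 2)$ & $33, 11$ & 2.9 & $33, 11$\\
\hline
\end{tabular}
\end{table}

(The forced types):
Table \ref{tab:tests} gives a packing in $\Omega$ of divergence $0$ for each list, with its cost bounded by (\ref{eq:delta}).
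Hence each packing in Lemma \ref{lem:embed} (ii) has divergence below $9$.
An error of half a cell in a size causes divergence above $11$.
Thus all prescribed sizes that are at least $2.5$ are met exactly, and a prescribed size $2$ is met by a size above $1.5$.
The prescribed size $1.75$ is also met exactly.
Indeed, by convexity it suffices to check the sizes $1.5$ and $2$.
They give divergences above $17$ and $\infty$ for $i = 4$, and above $9.7$ and $12$ for $i = 7$.
We now determine the types.
\begin{itemize}
\item $i = 1$: The second tile has type $43$ and meets all four cells of a half. The first tile therefore cannot have root $\lambda$, so it is the other half and has type $44$.
\item $i = 2, 3$: The types are $33$ and $32$ by (\ref{eq:gap}).
\item $i = 4$: The second tile meets both cells of a quarter, so the first has type $42$.
\item $i = 5$: The second tile meets three cells of a half, so the first has type $41$.
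\item $i = 6$: The first two tiles leave size $1.5$ in each half. The third has root $\lambda$ and at most one cell in each half, so it has type $11$.
\item $i = 7$: The last two tiles lie in different halves and leave less than size $3$ in each. The first tile thus has root $\lambda$. It consists of one cell in one half and a quarter in the other, so it has type $21$.
\item $i = 8$: If the first tile did not have type $33$, then by (\ref{eq:gap}) the cost would exceed the one in the table by at least $0.75 - 0.25 \cdot 2.9 = 0.025$, which is more than $\varepsilon$. So it has type $33$, and the second tile has type $11$.
\end{itemize}
All eight types occur.
Equivalent sets have equivalent shapes, so $N(3) \geq 8$.
\end{proof}

\subsection{The Number of Code Tables for General $k$}

Let $k \geq 4$, $j \coloneqq k-3$, and $u \coloneqq 2^{-j-k}$.
We call the cylinders of depth $j$ \emph{boxes}.
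A box has measure $2^k u$, and a cell has measure $2^j u$.
Fix a coloring $c : \mathcal{C}^j \to \{1,2,3\}$ with $\sum_b c(b) \geq 2^{j+1}$.
For $b = b_{j-1} \ldots b_1 b_0 \in \mathcal{C}^j$, put
\begin{equation}
e(b) \coloneqq c(b) 2^j + \sum_{t=1}^{j-1} b_t 2^t + 1.
\end{equation}
This is an odd number less than $2^{j+2} = 2^{k-1}$.
Consider the following list of measures:
\begin{itemize}
\item an \emph{item} of measure $(2^k - e(b))u$ for each $b \in \mathcal{C}^j$;
\item one \emph{main tile} of measure $2^j u \sum_b c(b)$;
\item $2^{j-t-1}$ \emph{links of order $t$}, each of measure $4^t u$, for $t = 1, \ldots, j-1$.
\end{itemize}

\begin{lemma}
\label{lem:rigid}
There is a packing in $\Omega$ with these measures, and it does not cover $\Omega$.
In every such packing, the main tile is a mode, and there is an automorphism $\sigma$ such that it has exactly $c(b)$ cells in the box $\cyl{\sigma(b)}$ for every $b$.
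\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
(Existence):
In the box $\cyl{b}$, choose disjoint cylinders as follows: $c(b)$ cells, one cylinder of measure $2^t u$ for each $t \geq 1$ with $b_t = 1$, and one of measure $u$.
The rest of the box is the item of $b$.
The chosen cells form the main tile.
For each word $b_{j-1} \ldots b_t$ with $b_t = 1$, the $2^t$ chosen cylinders of measure $2^t u$ below it form a link of order $t$.
The cylinders of measure $u$ remain uncovered.

(Rigidity):
By (\ref{eq:odd}), the item of $b$ lies in a box $\cyl{\sigma(b)}$, and it fills more than half of that box.
Hence $\sigma$ is a bijection, and measure $e(b)u$ is left free in $\cyl{\sigma(b)}$.

The free measure in a half is less than $2^{j-1} 2^{j+2} u$, and the main tile has at least this measure.
So the main tile has root $\lambda$ and is a union of cells.
It has at most $c(b)$ cells in $\cyl{\sigma(b)}$, and its total measure forces equality for every $b$.

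We now remove the links in the order $t = j-1, \ldots, 1$.
Assume inductively that the free measure in $\cyl{\sigma(b)}$ is $(e(b) \bmod 2^{t+1})u$, and consider a link of order $t$.
\begin{itemize}
\item If its root were shorter than $j-t$, it would contain a cylinder of measure $2^{t+1}u$. No box has room for this.
\item If its root were longer than $j-t$, it would lie in at most $2^{t-1}$ boxes. Their free measure is less than $4^t u$.
\end{itemize}
So its root has length $j-t$, and it consists of $2^t$ cylinders of measure $2^t u$.
The box $\cyl{\sigma(b)}$ has room for at most $b_t$ such cylinders.
Hence the link takes one from each of the $2^t$ boxes below its root, and $b_t = 1$ for all of them.
The links of order $t$ together use $2^{j-1}$ boxes, which are all the boxes with $b_t = 1$.
This continues the induction.
It also shows that $b_t$ depends only on the first $j-t$ bits of $\sigma(b)$.

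Thus, for each $1 \leq l < j$, the first $l$ bits of $\sigma(b)$ determine the first $l$ bits of $b$.
Since $\sigma$ is a bijection, it is induced by an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
(Lower bound):
The number of colorings $\mathcal{C}^j \to \{1,2,3\}$ up to automorphisms is $3 = a_1$ for $j = 0$ and obeys the recursion of $a_k$.
It is therefore $a_{j+1} = a_{k-2}$.
By the symmetry $c \mapsto 4-c$, at least half of these classes satisfy $\sum_b c(b) \geq 2^{j+1}$.
Apply Lemma \ref{lem:exact} to the packings of Lemma \ref{lem:rigid} for all these classes at once.
Inequivalent colorings force inequivalent main tiles, so $N(k) \geq a_{k-2}/2$.
Finally, $a_2/2 = 3$ and $a_{l+1}/2 \geq (a_l/2)^2$ give $a_{k-2}/2 \geq 3^{2^{k-4}}$.

(Upper bound):
Let $n_k$ be the number of classes of stable subsets of $\mathcal{C}^k$.
By Example \ref{ex:small}, we have $n_3 \leq 13$: there are eight modes, and at most five classes of stable sets contained in a half.
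Both halves of a stable set are stable, because a permutation of one half extends by the identity.
Hence $n_{k+1} \leq n_k(n_k+1)/2$, which implies $(n_{k+1}+1)/2 \leq ((n_k+1)/2)^2$.
By Theorem \ref{thm:stable}, we obtain $N(k) \leq n_k < 2 \cdot 7^{2^{k-3}}$.
\end{proof}

For comparison, the earlier upper bound satisfies $a_k \geq 2 \cdot (10.5)^{2^{k-3}}$.

\subsection{Interval Modes}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
The modes $\Omega$ and $A^{\ast}$ are intervals, and each type in (\ref{eq:types}) contains an interval.
Thus, the positive assertions follow from Example \ref{ex:small}, Corollary \ref{cor:aifv}, and Theorem \ref{thm:stable}.

Let $k = 3$, and take the source in the proof of Theorem \ref{thm:three}.
The list $\nu^8$ forces two disjoint tiles with root $\lambda$.
If the frame consisted of intervals, then both tiles would be intervals, and both would contain $\cyl{011}$.
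This is impossible.

Let $k \geq 4$ and $u \coloneqq 2^{-k-2}$.
Consider four tiles of measure $(2^k-5)u$ and one of measure $16u$.
Such a packing exists: take one cell from each quarter for the last tile, and leave a cylinder of measure $u$ uncovered in each quarter.
In any such packing, the first four tiles lie in different quarters by (\ref{eq:odd}), and each leaves only measure $5u$ there.
So the last tile meets all four quarters and contains none of them.
It is a mode that is not equivalent to an interval.
Lemma \ref{lem:exact} gives the required source.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Sufficiency is Lemma \ref{lem:uncross}.
For $k \leq 2$, necessity follows by considering a single tile of measure $1$ or $3/4$.
For $k = 3$, it follows from Lemma \ref{lem:sufficient} and Theorem \ref{thm:three}.
Let $k \geq 4$, and let $A \neq \Omega$ be a stable mode.
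We construct a laminar family containing $A$ such that $\tilde{A}$ is equivalent to $A$ in every copy.

Put $B \coloneqq \Omega \setminus A$.
For $R \in \{A,B\}$, write $R_v \coloneqq R \cap \cyl{v}$.
\emph{Mark} the pair $(R,v)$ in each of the following cases, and choose a cylinder $U_{R,v}$ of depth $|v|+k$ as indicated.
\begin{itemize}
\item $|v| = 1$ and $R_v \neq \emptyset$: inside the leftmost cell of $R_v$.
\item $1 < |v| < k$ and $R_{v0}, R_{v1} \neq \emptyset$: inside the leftmost cell of $R_{v1}$.
\item $|v| = k$ and $R_v \neq \emptyset$: inside $\cyl{v}$.
\end{itemize}
The cells in the first two cases are all distinct, so the cylinders can be chosen disjoint.
For a marked pair, let $Y_{R,v}$ be $R_v$ with all $U_{R,v'}$, $v' \preceq v$, removed.
It is a tile whose measure is an odd multiple of $2^{-|v|-k}$.
Our family consists of $A$, $B$, all $Y_{R,v}$, and the sets $R_v$ for the marked pairs with $|v| = 1$.

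Take any copy.
The sets $\tilde{A}$ and $\tilde{B}$ are complementary.
The larger is a union of cells, so both are.
By (\ref{eq:odd}), $\tilde{Y}_{R,v}$ lies in a cylinder of depth $|v|$.
For $|v| = 1$, the tile $\tilde{R}_v$ also lies in a half: otherwise it would exceed $\tilde{Y}_{R,v}$ by a whole cell, whereas the difference is half a cell.

For a cell $\cyl{v} \subseteq R$, let $\phi(v)$ be the cell containing $\tilde{Y}_{R,v}$; it is a cell of $\tilde{R}$.
If the longest common prefix of two cells of $R$ is marked for $R$, then their images have a common prefix at least as long.
The set $Y_{R,v}$ fills at least $3/4 - 2^{-k}$ of its cell, except in the cells containing $U_{R,0}$ or $U_{R,1}$, where it fills $1/2 - 2^{-k}$.
Since $5/4 - 2^{1-k} > 1$, only these two exceptional cells of $R$ can have the same image.
If they do, then $R$ meets both halves and $\tilde{R}$ lies in one half.
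We show that $\phi$ is a permutation that is non-expanding on $A$ and on $B$.
\begin{itemize}
\item The case $m(A) \neq 1/2$:
Suppose that $\tilde{R}$ lies in one half, and let $R'$ be the complement of $R$.
Then $\tilde{R}'$ contains the other half and meets both halves.
Each of $\tilde{R}'_0$ and $\tilde{R}'_1$ lies in a half, so one of them is a whole half.
Then $R$ does not meet both halves.
Hence $\phi$ is injective, and it is non-expanding on $A$ and $B$ by the above.

\item The case $m(A) = 1/2$:
Here we modify the family slightly.
If both $A$ and $B$ had non-expanding injections into a half, then these would combine to show that $A$ is unstable.
Let $R$ be one of them that has no such injection, and let $R'$ be the other.
By symmetry, assume $m(R_0) \geq m(R_1)$.
Carry out the construction with $(R,1)$ unmarked.

Now $R$ has only one exceptional cell, so $\phi$ is injective on $R$.
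It is non-expanding on $R$, except possibly for pairs with longest common prefix $1$.
If $\tilde{R}$ were a half, these pairs would be no exception, contrary to the choice of $R$.
So neither $\tilde{R}$ nor $\tilde{R}'$ is a half.
Hence $\tilde{R}'_0$ and $\tilde{R}'_1$ lie in different halves, and $\phi$ is injective on $R'$.
The two halves then contain parts of $\tilde{R}$ of measures $m(R_0)$ and $m(R_1)$.
Since $\tilde{R}_0$ lies in a half and $m(R_0) \geq m(R_1)$, it equals one of these parts.
So $\phi$ maps all cells of $R_1$ into the other half, and it is non-expanding on $R$.
\end{itemize}
Since $A$ is stable, $\phi$ preserves $\ell$ on $A$.
Its restriction to $A$ therefore extends to an automorphism, and $\tilde{A} = \phi(A)$ is equivalent to $A$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The optimality of Huffman codes for $k = 1$ and of AIFV codes for $k = 2$ are the first two cases of the optimality of stable modes.
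For $k = 3$, the two tables of AIFV codes are replaced by exactly eight tables up to symmetry.
In general, $2^{\Theta(2^k)}$ tables are necessary and sufficient, and interval modes lose optimality from $k = 3$ on.

We have not determined the exact value of $N(k)$ for $k \geq 4$.
Theorem \ref{thm:universal} shows that every stable mode is needed to reproduce arbitrary encoders, but it does not show that each is needed by an i.i.d.\ source.
Also, the sources in our lower bounds have large alphabets, and the number of tables needed for a fixed alphabet size remains open.

\appendix

\subsection{Proof of Lemma \ref{lem:frame}}
\label{app:frame}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
Write $P_i$ for $\PREF^k_{F,i}$.

(Proof of (i)):
Let $F$ be extendable and $k$-bit delay decodable.
Extendability gives arbitrarily long outputs from every state, so $P_i \neq \emptyset$.
The inclusion $f_i(s)P_{\tau_i(s)} \subseteq P_i$ follows from the definition.
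Suppose that the tiles of $s \neq s'$ meet, with $f_i(s) \preceq f_i(s')$.
Then $f_i(s)c \preceq f_i(s')c'$ for some $c \in P_{\tau_i(s)}$ and $c' \in P_{\tau_i(s')}$.
If $f_i(s) \prec f_i(s')$, this violates condition (i) of decodability, and otherwise it violates condition (ii).

Conversely, let $(A_i)$ be a frame.
If $f_i(s) = \lambda$, then $A_{\tau_i(s)} \subsetneq A_i$ because $|\mathcal{S}| \geq 2$.
So fewer than $2^k$ consecutive codewords are empty, and $F$ is extendable.
Since $f^{\ast}_i(x)A_{\tau^{\ast}_i(x)} \subseteq A_i$, we have $P_i \subseteq A_i$.
A violation of either condition of decodability gives $s' \neq s$, $x$, and $c \in P_{\tau_i(s)}$ with $f_i(s)c \preceq f^{\ast}_i(s'x)$.
The non-empty set $f^{\ast}_i(s'x)A_{\tau^{\ast}_i(s'x)}$ then lies in the tiles of both $s$ and $s'$, a contradiction.

(Proof of (ii)):
We use \cite[Theorem 2]{IEICE2023}: if $F$ is optimal and $i \in \kernel_F$, then every word whose first $k$ bits form an element of $P_i$ is a prefix of some $f^{\ast}_i(x)$.
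Applied to long words, it shows that the tiles $f_i(s)P_{\tau_i(s)}$ cover $P_i$.
Let $(A_i)$ be a frame, and let $i$ attain $\theta \coloneqq \min_l m(A_l)/m(P_l)$.
Then
\begin{equation*}
m(A_i) \geq \sum_s 2^{-|f_i(s)|} m(A_{\tau_i(s)}) \geq \theta \sum_s 2^{-|f_i(s)|} m(P_{\tau_i(s)}) = \theta\, m(P_i) = m(A_i).
\end{equation*}
So the tiles $f_i(s)A_{\tau_i(s)}$ cover $A_i$, and every $\tau_i(s)$ also attains $\theta$.
By irreducibility, this covering holds for all $i$.
Hence each $\omega \in A_i$ has a prefix $f^{\ast}_i(x)$ with $|x|$ arbitrarily large.
The lengths of these prefixes tend to infinity, so $\omega \in P_i$.
Thus $A_i = P_i$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bellman}}
\label{app:bellman}

\begin{proof}[Proof of Lemma \ref{lem:bellman}]
Every mode $A$ contains a cell, so $V_{\mu}(\Omega) \leq V_{\mu}(A) \leq V_{\mu}(\Omega) + k$.
Hence $h \mapsto V_{\mu}(\cdot) - V_{\mu}(\Omega)$ maps the compact convex set of potentials continuously into itself.
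Brouwer's theorem gives a fixed point.
With $g \coloneqq V_{\mu}(\Omega)$, it satisfies (\ref{eq:bellman}) for modes, and thus for tiles.

Let $F \in \mathscr{G}_k$ have a frame $(A_i)$ with shapes in $\mathscr{M}$.
By (\ref{eq:bellman}), we have
\begin{equation*}
g + H(A_i) \leq \sum_s \mu(s) \big( |f_i(s)| + H(A_{\tau_i(s)}) \big).
\end{equation*}
Averaging with $(\pi_i)$ gives $g \leq L(F)$, with equality if and only if the packing in $A_i$ is minimizing for every $i \in \kernel_F$.
The code-tuple in (i) has a frame and an irreducible chain, so it belongs to $\mathscr{G}_k$ and attains equality.
If $\mathscr{M}$ contains all modes, then $g$ is therefore the optimal value, and (ii) follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:embed}}
\label{app:embed}

In this subsection, $\mathscr{M}$ contains all modes.
For a potential $h$, put $\delta_0(C) \coloneqq H(C) + \log m(C)$.
This depends only on the class of the shape of $C$, and $\delta_0 \geq -k$.
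We first construct the rare symbols, using the standard F{\o}lner sets of the multiplicative semigroup of positive integers.

\begin{lemma}
\label{lem:dust}
For any integer $d \geq k$ and $\varepsilon > 0$, there exist $\eta_0 > 0$ and a distribution $\alpha$ on more than $2^{2k}$ symbols with the following property.
Let $0 < \eta \leq \eta_0$, let $\rho$ be any distribution on a finite set of further symbols, and put $\kappa \coloneqq (1-\eta)\alpha + \eta\rho$.
Then, for every potential and all non-empty unions $E, E'$ of cylinders of depth $d$,
\begin{equation}
\label{eq:flat}
V_{\kappa}(E') + \log m(E') \leq V_{\kappa}(E) + \log m(E) + \varepsilon.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dust}]
Choose $D > d$ such that $\log(1+1/t) \leq \varepsilon/2$ for all $t \geq 2^{D-d}-1$.
Let $\mathcal{N}$ be the set of positive integers whose prime factors are at most $2^{D+d}$ and have exponents less than $K$, where $K$ is large.
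For each $t \leq 2^{D+d}$, the fraction of $N \in \mathcal{N}$ with $tN \notin \mathcal{N}$ is at most $(D+d)/K$.
For each $N \in \mathcal{N}$, let $\alpha$ have a group of $N$ symbols, each of probability $1/(N|\mathcal{N}|)$.

Let $E$ and $E'$ consist of $n$ and $n'$ cylinders of depth $d$.
Put $t \coloneqq \lfloor (n'2^D-1)/n \rfloor$.
Then $2^{D-d}-1 \leq t \leq 2^{D+d}$ and $tn < n'2^D \leq (t+1)n$.
Among the cylinders of depth $d+D$ in $E'$, use $tn$ as $t$ shrunken replicas of the $n$ cylinders of $E$, and keep one as a spare.

Take a minimizing packing $(C_s)$ in $E$, and put $r(s) \coloneqq H(C_s) + \log \kappa(s) + \log m(E)$.
The mean of $r$ is $V_{\kappa}(E) + \log m(E)$ minus the entropy of $\kappa$.
We construct a packing in $E'$ and compare the corresponding quantity $r'$ with $r$.

Call $s$ \emph{good} if it belongs to a group $N$ with $tN \in \mathcal{N}$ and $C_s$ lies in one cylinder of depth $d$.
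A tile that lies in no such cylinder has measure at least $2^{-d-k}$.
So the total probability $\beta$ of the symbols that are not good satisfies
\begin{equation*}
\eta \leq \beta \leq \eta + (D+d)/K + 2^{d+k}/|\mathcal{N}|.
\end{equation*}
To each good $s$ in group $N$, assign its own $t$ symbols of group $tN$, and give them the $t$ replicas of $C_s$.
They have total probability $\kappa(s)$, and each has
\begin{equation*}
r' = r(s) + \log \frac{n'2^D}{tn} \leq r(s) + \varepsilon/2.
\end{equation*}
The symbols not yet assigned have total probability $\beta$.
Place them in the spare cylinder by a Shannon code for their conditional distribution.
Each of them then has $r' \leq d+D+1+\log\beta$.
On the other hand, the log-sum inequality and $\delta_0 \geq -k$ give
\begin{equation*}
\sum_{s \text{ not good}} \kappa(s) r(s) \geq \beta \log \beta - k\beta.
\end{equation*}
So the mean of $r'$ exceeds that of $r$ by at most $\varepsilon/2 + \beta(d+D+k+1)$.
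This is at most $\varepsilon$ when $K$ is large and $\eta_0$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
Put $\varepsilon' \coloneqq \min\{\varepsilon/2, 2^{-k-1}\}$.
Choose $d \geq k$ such that $d \geq k + (k+t)/\nu_s$ for every entry $\nu_s$, $s \geq 1$, of every given list, where $t$ is the length of that list.
Take $\alpha$ and $\eta_0$ from Lemma \ref{lem:dust} for $d$ and $\varepsilon'$.
The number $\eta \leq \min\{\eta_0, 1/2\}$ is fixed in Step 3.

Put $\mu_M \coloneqq \nu^M$.
For $i = M-1, \ldots, 0$, let $\mu_i$ have one symbol of probability $\nu^i_s$ for each $s \geq 1$, and let its remaining probability $\nu^i_0$ be distributed according to
\begin{equation*}
\kappa_i \coloneqq (1-\eta)\alpha + \eta\mu_{i+1}.
\end{equation*}
Fresh symbols are used in each layer.
The source is $\mu \coloneqq \mu_0$.
Take $h$ and $g$ from Lemma \ref{lem:bellman}, and put $\delta \coloneqq \delta_0 - \min \delta_0$.

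(Step 1: comparison with the $\nu$-cost):
Let $i < M$, and write $\nu = \nu^i$ and $\kappa = \kappa_i$.
For a packing $(C_1, \ldots, C_t)$ in a mode $A$ with $C_0 \neq \emptyset$, put
\begin{equation*}
W \coloneqq \sum_{s \geq 1} \nu_s H(C_s) + \nu_0 \big(V_{\kappa}(C_0) - V_{\kappa}(\Omega)\big), \qquad
W' \coloneqq \sum_{s \geq 1} \nu_s H(C_s) - \nu_0 \log m(C_0).
\end{equation*}
Then $V_{\mu_i}(A) = \min W + \nu_0 V_{\kappa}(\Omega)$.
Also, $W' + \log m(A)$ differs from the $\nu$-cost by a constant that depends neither on $A$ nor on the packing.

Splitting one cell of $A$ into $t+1$ cylinders shows that both minima are at most $k+t$.
The last terms of $W$ and $W'$ are non-negative.
Hence every minimizer of either satisfies $|\rt(C_s)| \leq (k+t)/\nu_s$, and its set $C_0$ is a union of cylinders of depth $d$.
For such packings, (\ref{eq:flat}) gives $|W - W'| \leq \varepsilon'$.

For $i = 0$, this and (\ref{eq:bellman}) prove (i).
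For $1 \leq i < M$, it shows that in any packing attaining $V_{\mu_i}(\Omega)$, the tiles of the list symbols have $\nu^i$-cost at most $J_{\nu^i}(\Omega) + 2\varepsilon'$.
The same holds for $i = M$, where there is no remainder and hence no error.

(Step 2: strict monotonicity):
Let $A \subsetneq A'$ be modes.
Keep the list tiles of a packing attaining $V_{\mu}(A)$, and add $A' \setminus A$ to $C_0$.
This multiplies $m(C_0)$ by at least $1 + 2^{-k}$.
By (\ref{eq:bellman}), (\ref{eq:flat}), and $\log(1+2^{-k}) \geq 2^{-k}$, we obtain
\begin{equation}
\label{eq:strict}
h(A') \leq h(A) - \xi, \qquad \text{where } \xi \coloneqq \nu^0_0\, 2^{-k-1}.
\end{equation}

(Step 3: the next layer occupies a cylinder):
Let $i < M$, and take a packing attaining $V_{\mu_i}(A)$ for a mode $A$.
Call the symbols of $\mu_{i+1}$ \emph{inner} and the others \emph{outer}.
The number of outer symbols does not depend on $\eta$, and their probabilities are at least some $p > 0$ independent of $\eta$ and $i$.
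The depth bound of Step 1, applied to the list of outer symbols, shows that their tiles are unions of cylinders of some depth $d' \geq k$ independent of $\eta$, $h$, $A$, and $i$.
We fix $\eta < \xi p/d'$.

Let $E$ be $A$ with the outer tiles removed.
We claim that $E$ is a cylinder.
Otherwise, let $\cyl{v}$ be a deepest maximal cylinder in $E$, and repack all inner symbols optimally in another maximal cylinder of $E$.
That cylinder has depth at most $d'$, and $V_{\mu_{i+1}}(E) \geq V_{\mu_{i+1}}(\Omega)$.
So the cost increases by at most $\eta d'$.
We now use $\cyl{v}$ to lower the value of $H$ of some outer tile by at least $\xi$.
\begin{itemize}
\item The case $|v| \leq k$:
There are more than $2^{2k}$ outer tiles, so one has a root longer than $k$.
Replace it by $\cyl{v}$, which lowers $H$ by at least $1$.
\item The case $|v| > k$:
Let $w$ be the parent of $v$, and let $v'$ be the other child of $w$.
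The cylinder $\cyl{v'}$ lies in $A$ and is covered by outer tiles, by the choice of $v$.
If all tiles meeting $\cyl{v'}$ lie inside it, apply $v'\omega \mapsto w\omega$ to them; this lowers $H$ by $1$ for each.
Otherwise, some outer tile $C$ meets $\cyl{v'}$ and has $\rt(C) \preceq w$.
Since $C$ meets $\cyl{w}$ without containing it, we have $|\rt(C)| + k \geq |v|$.
So $C \cup \cyl{v}$ is a tile with the same root and a larger shape, and (\ref{eq:strict}) applies.
\end{itemize}
The total cost decreases by at least $\xi p - \eta d' > 0$, a contradiction.
This proves the claim.
After deleting the root of $E$, the inner tiles thus form a packing attaining $V_{\mu_{i+1}}(\Omega)$.

(Proof of (ii)):
Take $l \in \kernel_F$.
By Lemma \ref{lem:bellman} (ii), the tiles $f_l(s)A_{\tau_l(s)}$, with the root of $A_l$ deleted, form a packing attaining $V_{\mu}$ in the shape of $A_l$.
Their shapes are those of the sets $A_{\tau_l(s)}$, and $\tau_l(s) \in \kernel_F$.
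Deleting common prefixes does not change shapes.
Hence repeated use of Step 3 gives packings with these shapes that attain $V_{\mu_1}(\Omega), \ldots, V_{\mu_M}(\Omega)$.
Step 1 completes the proof.
\end{proof}

\subsection{List of Notations}

\noindent
\begin{tabular}{lp{13cm}}
$a_k$ & the number of equivalence classes of subsets of $\mathcal{C}^k$.\\
$\mathscr{G}_k$ & the regular, extendable, $k$-bit delay decodable code-tuples.\\
$g, h, H, V_{\rho}$ & the terms of the optimality equation (\ref{eq:bellman}).\\
$J_{\nu}(A)$ & the minimum of the cost (\ref{eq:cost}) over packings in $A$.\\
$\ell(u,v)$ & the length of the longest common prefix of $u$ and $v$.\\
$N(k), T(k)$ & the worst-case number of tables needed, with and without symmetry.\\
$\kernel_F$ & the states of $F$ with positive stationary probability.\\
$\rt(C)$ & the root of $C$.\\
$\Omega, m, \cyl{w}$ & the infinite binary sequences, their uniform measure, and a cylinder.\\
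\end{tabular}

\end{document}
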